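\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ave}{ave}

\begin{document}

\title{Sharp Limit Theory for a Large Confirmatory Dynamic Factor Model of Returns in Different Time Zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the time-zone factor model of Linton, Tang and Wu, whose limit theory requires $\sqrt T/N\to0$ and $\log N/T\to0$. Let $\tau_N$ be the order of magnitude of all but a small fraction of each row of the idiosyncratic covariance matrix. We construct an estimator whose error is $O_p(T^{-1/2}+\tau_N)$ and which is asymptotically normal whenever $\sqrt T\tau_N\to0$. Neither the rate nor the condition can be improved, and the estimator does not use $\tau_N$. If each row has $o(N)$ non-zero entries, in unknown positions, then $N$ and $T$ may diverge at any relative rate. In the Gaussian case the estimator attains the local asymptotic minimax bound. This bound exceeds the variance of the infeasible OLS estimator of the loadings, so the equivalence with OLS asserted by Linton, Tang and Wu cannot hold for any estimator.

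\begin{description}
\item[Keywords:] Approximate Factor Models; Time Zones; Efficiency Bound; Minimax Rate; Robust Low-Rank Fit.
\item[JEL classification] C13; C38; C55; C58.
\end{description}
\end{abstract}

\section{Introduction}

Asian, European and American stock markets close at different hours, so returns carrying the same date reflect different news. \citet{LTW}, henceforth LTW, handle this with a confirmatory factor model. Each return loads on a continental factor and on the last three values of a global factor that is updated at every close. Let $N$ be the number of stocks per continent and $T$ the number of two-day periods. The main result of LTW, their Theorem 3, states that a restricted quasi-maximum likelihood estimator (QML-all-res) is asymptotically normal if
\begin{equation}\label{eq:old}
\sqrt T/N\to0\qquad\text{and}\qquad \log N/T\to0,
\end{equation}
and that its limit law is that of the infeasible OLS estimator which observes the factors. The first condition is demanding for daily data. In their application $N$ is about 70 and $T=1179$, so $\sqrt T/N$ is about one half, and it grows with every further year of data.

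This paper determines when root-$T$ inference is possible in this model and how precise it can be. The answer depends on a number $\tau_N$, the order of magnitude of the bulk of each row of the idiosyncratic covariance matrix. We propose a robust minimum distance (RMD) estimator, computed from about $\log_2\log_2T$ convex programs and a few eigendecompositions, and obtain three results.

First, RMD has error $O_p(T^{-1/2}+\tau_N)$ and is asymptotically normal if $\sqrt T\tau_N\to0$ (Theorems \ref{thm:exp} and \ref{thm:clt}). Nothing else links $N$ to $T$, and $4+\delta$ moments replace exponential tails. The bounded row sums assumed by LTW give $\tau_N=1/N$. Rows with bounded $\ell_q$ norm give $\tau_N=N^{-1/q}$, and the condition becomes $T^{q/2}/N\to0$. If each stock is idiosyncratically correlated with only $o(N)$ others, for instance those of its own country or industry, then $\tau_N=0$ and there is no condition. The estimator needs neither $\tau_N$ nor the groups.

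Second, for every sequence $\tau_N$, no estimator has a better rate or is asymptotically normal under a weaker condition (Theorems \ref{thm:eff} and \ref{thm:nec}). In particular, $\sqrt T/N\to0$ is necessary if one assumes no more than bounded row sums.

Third, we find the Gaussian efficiency bound and show that RMD attains it (Theorem \ref{thm:eff}). For the autoregressive parameter $\phi$ the bound is $(1-\phi^2)/(6T)$, which LTW give as the benchmark available only with observed factors. For the loadings the bound is \emph{larger} than the OLS variance. With continental loading $\beta$ and idiosyncratic variance $\sigma^2$, it is $(\sigma^2+\beta^2/2)/(2T)$, whereas LTW state $\sigma^2/(2T)$. Their Theorem 3(i) is therefore incorrect as stated (Corollary \ref{cor:no}), and Theorem \ref{thm:clt} supplies the missing term.

\subsection{Literature Review}

For approximate factor models, asymptotic normality of the loadings has been obtained under $\sqrt T/N\to0$ for principal components \citep{Bai03}, quasi-maximum likelihood \citep{BL16} and the EM algorithm \citep{BaLu}. The condition remains in use; see \citet{BD26}. It can be avoided when the idiosyncratic covariance matrix is diagonal \citep{BL12}. \citet{ZCW22} and \citet{ZC26} obtain rates for the loading space when its non-zero entries lie in a known set. \citet{FLM13} and \citet{BLiao16} use sparsity with unknown support to estimate that matrix. We are not aware of an earlier limit theory that uses unknown sparsity to remove $\sqrt T/N\to0$, or that finds the exact threshold.

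The closest recent work on confirmatory models is \citet{CX26}, who obtain efficient estimators for general block structures. They assume conditionally independent observations and treat the factors as parameters normalised by their \emph{sample} moments. LTW normalise \emph{population} moments, and this is the source of the additional variance. That limit laws in factor analysis depend on the normalisation is well understood for fixed $N$ \citep{AA88}.

Our construction borrows several ideas. Fitting a covariance structure by absolute deviations was studied by \citet{SB07}, and separating a low-rank matrix from a sparse one by \citet{CSPW11} and \citet{CLMW11}. \citet{ANW12} show that such a decomposition has a radius of non-identifiability; Theorem \ref{thm:nec} is in that spirit. \citet{dOrsi21} use a Huber-type loss to average out symmetric noise in principal component analysis. Our Gauss--Newton iteration, and the use of the sum of row norms to analyse it, are adapted from the prox-linear method of \citet{CCDDDD21}. Recovering a shared factor by intersecting the factor spaces of several groups follows \citet{AGGR19}.

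\subsection{Roadmap and Notation}

Section \ref{sec:model} gives the model and assumptions, Section \ref{sec:est} the estimator, and Section \ref{sec:theory} the results. All proofs are in the Appendix. The paper is theoretical and reports no simulations.

Limits are taken as $T\to\infty$ with $N=N_T\to\infty$ at an arbitrary rate. Parameters and distributions may depend on $T$, but the constants $C$ do not. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $J$ for the $3\times3$ matrix of ones. The symbol $\varrho_T$ denotes any random term of fixed dimension such that
\[
\varrho_T=O_p(T^{-1/2}+\tau_N),\qquad\text{and}\qquad \varrho_T=o_p(T^{-1/2})\ \text{ if }\ \sqrt T\tau_N\to0 .
\]

\section{Model}\label{sec:model}

\subsection{Setup}

Number the closes consecutively by $\ell$, and let $c(\ell)\in\{1,2,3\}$ be congruent to $\ell$ modulo 3. The values $1,2,3$ stand for Asia, Europe and America, and continent subscripts are read modulo 3. The $N$ returns observed at close $\ell$ are
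\begin{equation}\label{eq:model}
\bs R_\ell=B_{c(\ell)}\bs x_\ell+\bs\epsilon_\ell,\qquad \bs x_\ell=(g_\ell,g_{\ell-1},g_{\ell-2},h_\ell)^\tp,\qquad g_\ell=\phi g_{\ell-1}+\eta_\ell ,
\end{equation}
where $g_\ell$ is the global factor and $h_\ell$ the continental factor. Put $\bs g_\ell=(g_\ell,g_{\ell-1},g_{\ell-2})^\tp$. Row $j$ of $B_c$ is $\bs b_{c,j}^\tp=(\bs\beta_{c,j}^{G\tp},\beta_{c,j})$, and $\sigma_{c,j}^2$ is the idiosyncratic variance of that stock. The parameter of interest is $\bs\theta_{c,j}=(\bs b_{c,j}^\tp,\sigma^2_{c,j},\phi)^\tp$.

\subsection{The Two-Day Representation}

As in LTW, stack $\bs R_{6t-5},\dots,\bs R_{6t}$ into a vector $\bs y_t$ of length $n=6N$, and stack the errors into $\bs e_t$ in the same way. Then
\[
\bs y_t=\Lambda\bs f_t+\bs e_t,\qquad \bs f_t=(g_{6t},\dots,g_{6t-7},h_{6t},\dots,h_{6t-5})^\tp,\qquad t=1,\dots,T.
\]
Block $k$ of $\Lambda$ is $B_{c(k)}L_k$, where the $4\times14$ selection matrix $L_k$ satisfies $L_k\bs f_t=\bs x_{6t-6+k}$. Entry $j$ of block $k$ has index $i=(k,j)$. Let $\Phi_m$ be the $m\times m$ matrix with entries $\phi^{|a-b|}/(1-\phi^2)$. Put $M=\diag(\Phi_8,I_6)$ and $\Xi=\E[\bs e_t\bs e_t^\tp]$.

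\begin{assumption}\label{as:dep}
\begin{enumerate}[(i)]
\item $\{(\bs f_t,\bs e_t)\}$ is strictly stationary with mean zero, $\E[\bs f_t\bs f_t^\tp]=M$, $\E[\bs f_t\bs e_t^\tp]=0$ and $|\phi|\le1-1/C$. The diagonal entries of $\Xi$ at $(c,j)$ and $(c+3,j)$ both equal $\sigma_{c,j}^2\ge1/C$.
\item For some $\delta>0$ and all $i$, $\E\|\bs f_t\|^{4+\delta}+\E|e_{t,i}|^{4+\delta}\le C$.
\item For any three indices $i,i',i''$, the strong mixing coefficients of $\{(\bs f_t,e_{t,i},e_{t,i'},e_{t,i''})\}$ are bounded by a fixed sequence $\alpha(m)$ that decays faster than any power of $m$.
\end{enumerate}
\end{assumption}

LTW assume exponential tails and independence between factors and errors. Assumption \ref{as:dep} needs neither, so it allows common volatility. They state their mixing condition one series at a time, while we state it jointly because products of series are involved. We also start the factors from their stationary law rather than from zero.

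\begin{assumption}\label{as:load}
$\|\bs b_{c,j}\|\le C$ and $\lambda_{\min}(B_c^\tp B_c/N)\ge1/C$. The first and fourth entries of $N^{-1}\sum_j\bs b_{c,j}$ are at least $1/C$.
\end{assumption}

The last sentence is a sign convention, corresponding to Assumption 4 of LTW. The rank condition is stronger than their Assumption 6(iv), which asks only that the whole of $\Lambda$ have full rank in the limit. That alone does not identify the model. Suppose that the factors are Gaussian, $\phi=0$, and European stocks load only on $g_{\ell-1}$ and $h_\ell$. Then $\Lambda$ can have full rank, yet rotating the pairs $(g_{3s+2},g_{3s+3})$ changes the loadings and leaves the law of the returns unchanged.

\begin{assumption}\label{as:tau}
There is a non-random sequence $\tau_N\ge0$ with $\tau_N\to0$ such that
\[
\lim_{K\to\infty}\ \limsup_{N\to\infty}\ \max_{i\le n}\ \frac1n\#\{i':|\Xi_{ii'}|>K\tau_N\}=0 .
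\]
\end{assumption}

Assumption \ref{as:tau} places no restriction on the positions of the large entries. Table \ref{tab:tau} gives examples; the first two follow from Markov's inequality.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Rows of $\Xi$ & $\tau_N$ & Condition for asymptotic normality\\
\midrule
$\sum_{i'}|\Xi_{ii'}|\le C$, as in LTW & $N^{-1}$ & $\sqrt T/N\to0$\\
$\sum_{i'}|\Xi_{ii'}|^q\le C$, $q>0$ & $N^{-1/q}$ & $T^{q/2}/N\to0$\\
$o(N)$ non-zero entries & $0$ & none\\
\bottomrule
\end{tabular}
\caption{\small Examples of Assumption \ref{as:tau}. The same estimator is used in every case.}\label{tab:tau}
\end{table}

\section{Estimation}\label{sec:est}

\subsection{The Objective Function}

Let $S=T^{-1}\sum_t\bs y_t\bs y_t^\tp$, and let $P$ be the correlation matrix with entries $S_{ii'}/(S_{ii}S_{i'i'})^{1/2}$, where $0/0=0$. For a symmetric $n\times n$ matrix $A$ define
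\[
\mathcal L(A)=\sum_{i,i'}\rho\big(\sqrt T(P_{ii'}-A_{ii'})\big),\qquad \rho(x)=\sqrt{1+x^2}.
\]
The loss is nearly quadratic for residuals of the size of the sampling error and nearly linear beyond. A large idiosyncratic covariance can therefore pull the fit no harder than one of order $T^{-1/2}$.

\subsection{The Low-Rank Fit}\label{sec:gn}

We approximate $P$ by $VV^\tp$, where $V$ is $n\times14$.
\begin{enumerate}[(i)]
\item Initialization. Let $V^{(0)}V^{(0)\tp}$ be a best rank-14 approximation of $P$ in the Frobenius norm.
\item Gauss--Newton step. Given $V=V^{(p)}$, let $W$ minimise the convex function
\[
W\mapsto\mathcal L(VW^\tp+WV^\tp-VV^\tp),
\]
choosing the minimiser for which $V^\tp W$ is symmetric. Obtain $V^{(p+1)}$ by projecting each row of $W$ onto the unit ball.
\item Stop at $\hat V=V^{(p_0+2)}$, where $p_0=\lceil\log_2\log_2T\rceil$. Denote its rows by $\hat{\bs v}_i^\tp$.
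\end{enumerate}
A minimiser exists because $\mathcal L$ is continuous and coercive. Adding $VA$ to $W$, with $A$ antisymmetric, does not change the criterion. Solving $V^\tp VA+AV^\tp V=W^\tp V-V^\tp W$ for $A$ gives the required symmetry, so $W$ is an unconstrained minimiser. For $T=1179$ there are six steps.

\subsection{Imposing the Restrictions}\label{sec:res}

Let $\hat{\bs z}_{c,j}\in\mathbb R^{28}$ stack $S_{ii}^{1/2}\hat{\bs v}_i$ for $i=(c,j)$ and $i=(c+3,j)$. The remaining steps are in closed form.
\begin{enumerate}[(i)]
\item Continental spaces. Let the rows of the $4\times28$ matrix $\hat{\mathcal K}_c$ be orthonormal eigenvectors of $N^{-1}\sum_j\hat{\bs z}_{c,j}\hat{\bs z}_{c,j}^\tp$ for its four largest eigenvalues. Split it into $4\times14$ halves, $\hat{\mathcal K}_c=(\hat K_c,\hat K_{c+3})$.
\item Global factor. For $k=1,2,3$, let $(\bs a_{k,0},\bs a_{k,1},\bs a_{k,2})$ be a unit vector in $\mathbb R^{12}$ minimising
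\begin{equation}\label{eq:inter}
\|\bs a_0^\tp\hat K_k-\bs a_1^\tp\hat K_{k+1}\|^2+\|\bs a_1^\tp\hat K_{k+1}-\bs a_2^\tp\hat K_{k+2}\|^2 .
\end{equation}
\item Continental factors. Let $\hat A_c$ be the $4\times4$ matrix whose first three rows are $\bs a_{c,0}^\tp$, $\bs a_{c-1,1}^\tp$, $\bs a_{c-2,2}^\tp$, and whose fourth row is orthogonal to these and has length $\sqrt2$. Put
\[
\check{\bs b}_{c,j}=(\hat A_c^\tp)^{-1}\hat{\mathcal K}_c\hat{\bs z}_{c,j},\qquad \check M_c=\tfrac12\hat A_c\hat A_c^\tp .
\]
Choose the signs of the three vectors in (ii), and of the three fourth rows, so that the first and fourth entries of each $\sum_j\check{\bs b}_{c,j}$ are positive.
\item Scales and dynamics. Put
\begin{gather*}
\check v_c=\check M_{c,11}-\frac{\check M_{c,12}^2}{\check M_{c,22}},\qquad
\check\phi_c=\frac{\check M_{c,12}}{\check M_{c,22}}\Big(\frac{\check v_{c-1}}{\check v_c}\Big)^{1/2},\qquad
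\hat\phi=\frac13\sum_{c=1}^3\check\phi_c,\\
\hat s_c=\check v_c^{1/2}\exp\Big\{\frac{\hat\phi}{2+\hat\phi^2}(\check\phi_c-\check\phi_{c+1})\Big\}.
\end{gather*}
\end{enumerate}
The \emph{RMD estimator} $\hat{\bs\theta}_{c,j}$ consists of $\hat\phi$ and
\[
\hat{\bs b}_{c,j}=\diag(\hat s_c,\hat s_{c-1},\hat s_{c-2},1)\,\check{\bs b}_{c,j},\qquad
\hat\sigma_{c,j}^2=\frac12\sum_{i\in\{(c,j),(c+3,j)\}}S_{ii}\big(1-\|\hat{\bs v}_i\|^2\big).
\]
The inverses used above exist with probability tending to one.

Step (ii) rests on the fact that $g_\ell$ is the only factor shared by $\bs x_\ell$, $\bs x_{\ell+1}$ and $\bs x_{\ell+2}$. The exponential in step (iv) uses the restriction that $\phi$ is the same in all three sub-periods, and is needed for efficiency.

\section{Large Sample Theories}\label{sec:theory}

\subsection{The Low-Rank Fit}

Let $M_T=T^{-1}\sum_t\bs f_t\bs f_t^\tp$, and let $\tilde{\bs\lambda}_i$ be the coefficient in the infeasible unrestricted regression of $y_{t,i}$ on $\bs f_t$. Put $\bs u_i=S_{ii}^{-1/2}M_T^{1/2}\tilde{\bs\lambda}_i$.

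\begin{proposition}\label{prop:fit}
Under Assumptions \ref{as:dep}--\ref{as:tau} there is a random orthogonal matrix $O$ such that $n^{-1}\sum_i\|\hat{\bs v}_i-O^\tp\bs u_i\|=\varrho_T$, and $\|\hat{\bs v}_i-O^\tp\bs u_i\|=\varrho_T$ for each $i$.
\end{proposition}

The proof does not use the time-zone structure. It applies, with the same moment and dependence conditions, to any approximate factor model with a known, fixed number of strong factors.

\subsection{The RMD Estimator}

Write $\langle a_\ell\rangle_c=(2T)^{-1}\sum_{1\le\ell\le6T,\,c(\ell)=c}a_\ell$ for an average over the $2T$ closes of continent $c$. Define
\begin{gather*}
\varphi_c=(1-\phi^2)\langle\eta_\ell g_{\ell-1}\rangle_c,\qquad \chi_c=\tfrac12\langle\eta_\ell^2-1\rangle_c,\\
\zeta_c=\frac{2(1-\phi^2)\chi_c+\phi^2(\chi_1+\chi_2+\chi_3)+\phi(\varphi_c-\varphi_{c+1})}{2+\phi^2}.
\end{gather*}
When one stock is under discussion we drop the subscripts $(c,j)$.

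\begin{thm}\label{thm:exp}
Under Assumptions \ref{as:dep}--\ref{as:tau}, for each $(c,j)$,
\begin{align*}
\hat{\bs\beta}^G-\bs\beta^G&=\Phi_3^{-1}\langle\bs g_\ell\epsilon_{\ell,j}\rangle_c+\beta\,\Phi_3^{-1}\langle\bs g_\ell h_\ell\rangle_c+\diag(\bs\beta^G)(\zeta_c,\zeta_{c-1},\zeta_{c-2})^\tp+\varrho_T,\\
\hat\beta-\beta&=\langle h_\ell\epsilon_{\ell,j}\rangle_c+\tfrac12\beta\langle h_\ell^2-1\rangle_c+\varrho_T,\\
\hat\sigma^2-\sigma^2&=\langle\epsilon_{\ell,j}^2-\sigma^2\rangle_c+\varrho_T,\\
\hat\phi-\phi&=\tfrac13(\varphi_1+\varphi_2+\varphi_3)+\varrho_T .
\end{align*}
In particular, $\hat{\bs\theta}-\bs\theta=O_p(T^{-1/2}+\tau_N)$.
\end{thm}

The first term in each loading equation is the leading error of the infeasible OLS estimator. The other terms do not shrink as $N$ grows. A large cross-section reveals the product $\beta h_\ell$, but the split between $\beta$ and $h_\ell$ rests on $\E h_\ell^2=1$, which the sample reproduces only to order $T^{-1/2}$. The same is true of the scale of $g_\ell$ and of the orthogonality between the two factors.

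\begin{thm}\label{thm:clt}
Suppose that Assumptions \ref{as:dep}--\ref{as:tau} hold and $\sqrt T\tau_N\to0$. Let $\mathcal V_T$ be $2T$ times the covariance matrix of the leading terms in Theorem \ref{thm:exp}.
\begin{enumerate}[(i)]
\item If $\mathcal V_T\to\mathcal V$, then $\sqrt{2T}(\hat{\bs\theta}-\bs\theta)\xrightarrow{d}N(\bs0,\mathcal V)$.
\item Suppose that $\{\eta_\ell\}$, $\{h_\ell\}$ and $\{\epsilon_{\ell,j}:c(\ell)=c\}$ are mutually independent i.i.d.\ sequences. Put $\mu_\eta=(\E\eta_\ell^4-1)/4$ and $\mu_h=(\E h_\ell^4-1)/4$. Then
\begin{equation}\label{eq:V}
\mathcal V_T=\diag\Big(\mathcal V_G,\ \ \sigma^2+\mu_h\beta^2,\ \ \E\epsilon_{\ell,j}^4-\sigma^4,\ \ \frac{1-\phi^2}{3}\Big),
\end{equation}
where $\mathcal V_G=(\sigma^2+\beta^2)\Phi_3^{-1}+\diag(\bs\beta^G)\,\Gamma\diag(\bs\beta^G)$ and
\[
\Gamma=\mu_\eta\frac J3+\frac{(1-\phi^2)\{4(1-\phi^2)\mu_\eta+3\phi^2\}}{(2+\phi^2)^2}\Big(I_3-\frac J3\Big).
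\]
Under Gaussianity, $\mu_\eta=\mu_h=\frac12$, $\E\epsilon_{\ell,j}^4-\sigma^4=2\sigma^4$ and $\Gamma=\frac J6+\frac{1-\phi^2}{2+\phi^2}(I_3-\frac J3)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:clt} covers all the growth rates in (\ref{eq:old}) and drops the second condition there altogether. It replaces the first condition by the last column of Table \ref{tab:tau}. The estimator $\hat\phi$ is as precise as the autoregression on the observed global factor. At $\phi=0$ its variance is $1/(6T)$, against $9/(49T)$ in Theorem 3(iii) of LTW.

For standard errors, let $\hat{\bs x}_\ell=(\hat B_c^\tp\hat B_c)^{-1}\hat B_c^\tp\bs R_\ell$ when $c(\ell)=c$. Form $\hat h_\ell$, $\hat\eta_\ell$ and $\hat\epsilon_{\ell,j}$ from $\hat{\bs x}_\ell$ and $\hat{\bs\theta}$ by (\ref{eq:model}). Let $\hat{\mathcal V}$ be (\ref{eq:V}) evaluated at $\hat{\bs\theta}$ and the fourth moments $\langle\hat h_\ell^4\rangle_c$, $\langle\hat\eta_\ell^4\rangle_c$ and $\langle\hat\epsilon_{\ell,j}^4\rangle_c$.

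\begin{corollary}\label{cor:se}
Under the conditions of Theorem \ref{thm:clt}(ii), $\hat{\mathcal V}-\mathcal V_T\xrightarrow{p}0$.
\end{corollary}

\subsection{The Efficiency Bound}

By a \emph{Gaussian white-noise model} we mean (\ref{eq:model}) with all $\eta_\ell$, $h_\ell$ and $\bs\epsilon_\ell$ independent, $\eta_\ell$ and $h_\ell$ standard normal, and $\bs\epsilon_\ell\sim N(\bs0,\Xi_{c(\ell)})$. The matrices $\Xi_c$ need not be diagonal.

\begin{thm}\label{thm:eff}
Take a Gaussian white-noise model that satisfies Assumptions \ref{as:dep}--\ref{as:tau}, with $\bs\theta=\bs\theta_{c,j}$ not depending on $T$. Let $\mathcal V$ be given by (\ref{eq:V}). There is a 13-dimensional family of such models, indexed by $\bs\vartheta$ and equal to the given model at $\bs\vartheta_0$, with the following property. For every estimator $\tilde{\bs\theta}$ and every bounded, continuous, symmetric loss $L\ge0$ with convex sublevel sets,
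\[
\sup_{I}\ \liminf_{T\to\infty}\ \max_{\bs a\in I}\ \E_{\bs\vartheta_T(\bs a)}L\Big(\sqrt{2T}\big\{\tilde{\bs\theta}-\bs\theta(\bs\vartheta_T(\bs a))\big\}\Big)\ \ge\ \E L\big(N(\bs0,\mathcal V)\big).
\]
Here $\bs\vartheta_T(\bs a)=\bs\vartheta_0+\bs a/\sqrt{2T}$, and $I$ ranges over the finite subsets of $\mathbb R^{13}$. If $\sqrt T\tau_N\to0$, then RMD attains equality.
\end{thm}

The bound applies to all estimators, including the exact maximum likelihood estimator. We claim efficiency only in this Gaussian setting.

The limit theorem of LTW is pointwise, so we also give a pointwise bound. Start from a Gaussian white-noise model with diagonal $\Xi$ and fixed $\sigma^2=\sigma^2_{c,j}$. Multiply the continental loadings of continent $c$ by $\gamma_1$, and then set $\beta=\beta_{c,j}=\gamma_1\gamma_2$.

\begin{corollary}\label{cor:no}
Let $N$ grow at any rate. Suppose that an estimator satisfies $\sqrt{2T}(\tilde\beta-\beta)\xrightarrow{d}N(0,v(\gamma_1,\gamma_2))$ for all $(\gamma_1,\gamma_2)$ in an open subset of $(0,\infty)^2$. Then $v\ge\sigma^2+\beta^2/2$ almost everywhere in that set.
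\end{corollary}

Models of this kind, with suitable loadings, satisfy the conditions that LTW place on the data. For them Theorem 3(i) of LTW asserts that $v=\sigma^2$. Hence that assertion is false, and so is their Theorem 2(i), which implies it. This conclusion does not depend on how QML-all-res is computed, and we do not derive the actual limit law of that estimator.

The gap can be large. At $\beta=0.788$ and $\sigma^2=0.053$, the values LTW report for the Brazilian Small-Value index, the smallest attainable standard deviation is 2.6 times the one given by their formula.

\subsection{Necessity of the Rate Condition}

\begin{thm}\label{thm:nec}
Let $0<\tau_N\to0$ be any sequence. There are two sequences of Gaussian models satisfying Assumptions \ref{as:dep}--\ref{as:tau}, with all off-diagonal entries of $\Xi$ at most $C\tau_N$ in absolute value, under which the returns have the same distribution but
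\[
\min\big\{\|\bs b_{c,j}-\bs b'_{c,j}\|,\ |\sigma_{c,j}^2-\sigma_{c,j}'^2|,\ |\phi-\phi'|\big\}\ge\tau_N/C .
\]
Consequently, no estimator of $\bs b_{c,j}$, $\sigma^2_{c,j}$ or $\phi$ has error $o_p(\tau_N)$ under both. Unless $\sqrt T\tau_N\to0$, none has a centred normal limit at rate $\sqrt T$ under both.
\end{thm}

Theorems \ref{thm:exp}, \ref{thm:eff} and \ref{thm:nec} together show that $T^{-1/2}+\tau_N$ is the minimax rate. When $\tau_N=N^{-1/q}$, both models in Theorem \ref{thm:nec} have $\sum_{i'}|\Xi_{ii'}|^q\le C$. The conditions in Table \ref{tab:tau} are therefore necessary as well as sufficient.

\appendix

\section{Proofs}

Put $\kappa=T^{-1/2}$ and $\psi=\rho'$. The function $\psi$ is odd and strictly increasing, with $|\psi|\le1$ and $0<\psi'\le1$. In Sections \ref{app:mom}--\ref{app:fit}, the indices $i,j,k$ run over $1,\dots,n$. Define
\[
\omega_i^2=\E y_{t,i}^2,\qquad
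\xi_{ij}=\kappa\sum_t(e_{t,i}e_{t,j}-\Xi_{ij}),\qquad
\bar\xi_{ij}=\frac{\xi_{ij}}{\omega_i\omega_j},\qquad
\bs\varsigma_i=\frac1T\sum_t\bs f_te_{t,i}.
\]
Note that $1/C\le\omega_i^2\le C$. Since the entries of $\Xi$ are bounded, Assumption \ref{as:tau} gives
\begin{equation}\label{eq:row}
\max_i n^{-1}\sum_j|\Xi_{ij}|\to0 .
\end{equation}

\subsection{Moment Bounds}\label{app:mom}

Let $r=2+\delta/2$. We use the inequality of \citet{Dav68}: if $X$ and $Y$ are measurable with respect to $\sigma$-fields with mixing coefficient $\alpha$, then $|\cov(X,Y)|\le C\alpha^{1-2/r}\|X\|_{L^r}\|Y\|_{L^r}$. The first lemma is the usual blocking argument, included because our distributions depend on $T$.

\begin{lemma}\label{lem:clt}
For each $T$, let $\{X_t\}$ be strictly stationary with mean zero, $\E|X_t|^r\le C$ and mixing coefficients at most $\alpha(m)$. If the variance of $\kappa\sum_{t\le T}X_t$ tends to $v\ge0$, then this sum converges in law to $N(0,v)$.
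\end{lemma}

\begin{proof}
Fix $0<\gamma<(r/2-1)/(r-1)$. Form $m=\lfloor T/(b+b')\rfloor$ blocks of length $b=\lceil T^\gamma\rceil$, separated by gaps of length $b'=\lceil T^{\gamma/2}\rceil$. Let $Y_1,\dots,Y_m$ be the block sums multiplied by $\kappa$. By Davydov's inequality, the omitted terms have variance $O((mb'+b)/T)=o(1)$, and the covariances between distinct blocks sum to $o(1)$. Thus $\sum_k\E Y_k^2\to v$. The characteristic function of $\sum_kY_k$ differs from that under independence by at most $16m\alpha(b')\to0$ \citep{VR59}. Finally, $\sum_k\E|Y_k|^r\le Cmb^rT^{-r/2}\to0$, so Lyapunov's theorem applies.
\end{proof}

\begin{lemma}\label{lem:mom}
The following hold uniformly in the indices and in non-random $|a_j|\le1$.
\begin{enumerate}[(i)]
\item $\xi_{ij}$, $\sqrt T\bs\varsigma_i$, $\sqrt T(M_T-M)$ and $\sqrt T(S_{ii}-\omega_i^2)$ are bounded in $L^2$.
\item $n^{-1}\sum_ja_je_{t,j}\to0$ in $L^4$. Also $n^{-1}\sum_ja_j\xi_{ij}\to0$ and $\sqrt Tn^{-1}\sum_ja_j\bs\varsigma_j\to0$ in $L^2$.
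\item $n^{-1}\sum_ja_j\psi(\bar\xi_{ij})\to0$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Davydov's inequality.

(ii) The variable $\bar e_t=n^{-1}\sum_ja_je_{t,j}$ tends to zero in $L^2$ by (\ref{eq:row}) and is bounded in $L^{4+\delta}$. Hence it tends to zero in $L^4$, and every autocovariance of $e_{t,i}\bar e_t$ tends to zero. The autocovariance at lag $m$ is an average of terms $a_ja_k\cov(e_{t,i}e_{t,j},e_{t+m,i}e_{t+m,k})$, so it is also bounded by $C\alpha(m)^{1-2/r}$. Dominated convergence gives the claim for $\xi_{ij}$. The same argument applies to $\bs f_t\bar e_t$.

(iii) Let $c_{jk}=\cov(\bar\xi_{ij},\bar\xi_{ik})$. By (i) and (ii),
\[
\frac1{n^2}\sum_{j,k}|c_{jk}|=\frac1n\sum_j\cov\Big(\bar\xi_{ij},\ \frac1n\sum_k\sgn(c_{jk})\bar\xi_{ik}\Big)\to0 .
\]
For a centred Gaussian pair, $|\E\psi(X)\psi(Y)|\le|\cov(X,Y)|$. Indeed, the expectation vanishes at covariance zero because $\psi$ is odd, and its derivative with respect to the covariance is $\E\psi'(X)\psi'(Y)\in[0,1]$. Any sequence of triples $(i,j,k)$ has a subsequence along which the covariance matrix of $(\bar\xi_{ij},\bar\xi_{ik})$ converges. Along it, Lemma \ref{lem:clt} and the Cram\'er--Wold device give a Gaussian limit. Since $\psi$ is bounded and continuous, it follows that $|\E\psi(\bar\xi_{ij})\psi(\bar\xi_{ik})|\le|c_{jk}|+o(1)$ uniformly. Averaging over $j$ and $k$ proves (iii).
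\end{proof}

\subsection{One Gauss--Newton Step}

This section is deterministic. For an $n\times14$ matrix $D$ with rows $\bs d_i^\tp$, put $|D|=n^{-1}\sum_i\|\bs d_i\|$. For an $n\times n$ matrix put $|\Delta|_1=n^{-2}\sum_{i,j}|\Delta_{ij}|$. Throughout, $U$ and $V$ are $n\times14$ matrices whose rows have norm at most one, and $0<\nu\le1/2$. Let $d(V)=\min_O|V-UO|$, the minimum being over orthogonal matrices.

\begin{lemma}\label{lem:align}
If $U^\tp U/n\succeq2\nu I$ and $d(V)\le\nu/2$, then $V^\tp V/n\succeq\nu I$. Moreover, there is an orthogonal $O_V$ such that $V^\tp UO_V$ is symmetric and $|V-UO_V|\le(1+1/\nu)d(V)$.
\end{lemma}

\begin{proof}
After rotating $U$, assume that $d=d(V)=|V-U|$. The first claim follows from $\|V^\tp V-U^\tp U\|/n\le2d$. Let $O_V$ maximise $\tr(V^\tp UO)$. By the polar decomposition, $V^\tp UO_V$ is symmetric. Put $Q=U^\tp U/n$, so that $\|V^\tp U/n-Q\|\le d$. Comparing $O_V$ with $I$ gives
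\[
\nu\|I-O_V\|^2\le\tfrac12\tr\{(I-O_V)^\tp Q(I-O_V)\}=\tr\{Q(I-O_V)\}\le d\,\|I-O_V\| .
\]
Thus $\|I-O_V\|\le d/\nu$, which proves the bound.
\end{proof}

\begin{lemma}\label{lem:step}
Let $P=UU^\tp+E$, and suppose that $V^\tp V/n\succeq\nu I$ and that $V^\tp U$ is symmetric. Let $\mathcal B$ be a symmetric set of index pairs with at most $\varepsilon n$ pairs in each row, where $\varepsilon=\nu^2/8$. Put $\bar E_i=n^{-1}\sum_{j:(i,j)\notin\mathcal B}|E_{ij}|$ and $\bar E=n^{-1}\sum_i\bar E_i$. With $W$ as in Section \ref{sec:gn}, define
\[
D=V-U,\qquad D^+=W-U,\qquad F=E+DD^\tp,\qquad \Delta=VD^{+\tp}+D^+V^\tp .
\]
Then, with $C$ depending only on $\nu$,
\begin{enumerate}[(i)]
\item $\sum_j\psi\{(F_{ij}-\Delta_{ij})/\kappa\}\bs v_j=\bs0$ for every $i$;
\item $|D^+|\le\nu^{-2}|\Delta|_1$;
\item $|D^+|\le C(\kappa+\bar E+|D|^2)$;
\item $\|\bs d_i^+\|\le C(\kappa+\bar E_i+|D|+|D^+|)$ for every $i$.
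\end{enumerate}
\end{lemma}

\begin{proof}
The residual matrix is $P-VW^\tp-WV^\tp+VV^\tp=F-\Delta$, and (i) is the first-order condition.

(ii) Put $Q=V^\tp V/n$ and $A=V^\tp D^+/n$. The matrix $A$ is symmetric, so $QA+AQ=V^\tp\Delta V/n^2$. The right side has norm at most $|\Delta|_1$. Taking the inner product with $A$ gives $\|A\|\le|\Delta|_1/(2\nu)$. Next, $D^+Q=\Delta V/n-VA$ gives $\nu\|\bs d_i^+\|\le n^{-1}\sum_j|\Delta_{ij}|+\|A\|$. Average over $i$ and use $1+1/(2\nu)\le1/\nu$.

(iii) The function $\rho_\kappa(x)=\kappa\rho(x/\kappa)$ is 1-Lipschitz and lies between $|x|$ and $|x|+\kappa$. Hence
\begin{equation}\label{eq:basic}
\rho_\kappa(a-b)-\rho_\kappa(a)\ge\max\{-|b|,\ |b|-2|a|-\kappa\}.
\end{equation}
The criterion at $W$ is no larger than at $U$, so $\sum_{i,j}\{\rho_\kappa(F_{ij}-\Delta_{ij})-\rho_\kappa(F_{ij})\}\le0$. Use the first bound in (\ref{eq:basic}) on $\mathcal B$ and the second bound elsewhere. This gives
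\[
|\Delta|_1\le\frac2{n^2}\sum_{(i,j)\in\mathcal B}|\Delta_{ij}|+2(\bar E+|D|^2)+\kappa .
\]
Since $|\Delta_{ij}|\le\|\bs d_i^+\|+\|\bs d_j^+\|$, the first term on the right is at most $4\varepsilon|D^+|=\nu^2|D^+|/2$. Now apply (ii).

(iv) By (i), $\bs d_i^+$ minimises the convex function $\bs d\mapsto\sum_j\rho_\kappa(F_{ij}-\bs v_i^\tp\bs d_j^+-\bs d^\tp\bs v_j)$. Compare with $\bs d=\bs0$, and use (\ref{eq:basic}) in the same way together with $\|\bs d_i\|\le2$. This gives
\[
\frac1n\sum_j|\bs d_i^{+\tp}\bs v_j|\le2\varepsilon\|\bs d_i^+\|+2(\bar E_i+2|D|+|D^+|)+\kappa .
\]
Finally, for any $\bs d\neq\bs0$,
\begin{equation}\label{eq:l1}
\frac1n\sum_j|\bs d^\tp\bs v_j|\ge\frac{\bs d^\tp Q\bs d}{\|\bs d\|}\ge\nu\|\bs d\| .
\end{equation}
Since $2\varepsilon\le\nu/2$, part (iv) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fit}}\label{app:fit}

Here and below we work on events whose probability tends to one. In particular we assume $\|M_T^{-1}\|\le C$.

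\medskip\noindent\emph{Step 1: the decomposition of $P$.} Let $\bs\lambda_i^\tp$ be row $i$ of $\Lambda$. Then $\tilde{\bs\lambda}_i=\bs\lambda_i+M_T^{-1}\bs\varsigma_i$. Let $U$ have rows $\bs u_i^\tp$ and put $E=P-UU^\tp$, so that
\begin{equation}\label{eq:E}
E_{ij}=(S_{ii}S_{jj})^{-1/2}\big(\Xi_{ij}+\kappa\xi_{ij}-\bs\varsigma_i^\tp M_T^{-1}\bs\varsigma_j\big).
\end{equation}
The matrix $E$ is a rescaled covariance matrix of regression residuals, so it is positive semidefinite. Hence $\|\bs u_i\|\le1$ and $|E_{ij}|\le1$.

Put $\varpi_i=\|\bs\varsigma_i\|+|S_{ii}-\omega_i^2|$. We have
\begin{equation}\label{eq:Ebound}
|E_{ij}|\le C\big(|\Xi_{ij}|+\kappa|\xi_{ij}|+\varpi_i+\varpi_j\big).
\end{equation}
If $\varpi_i$ and $\varpi_j$ are below a small constant, this follows from (\ref{eq:E}). Otherwise it follows from $|E_{ij}|\le1$.

Let $U^0$ have rows $\bs\lambda_i^\tp M^{1/2}/\omega_i$, which are non-random and of norm at most one. By Lemma \ref{lem:mom}(i) and boundedness of the rows, $|U-U^0|=o_p(1)$. Also $\Lambda^\tp\Lambda/N\succeq C^{-1}\sum_kL_k^\tp L_k\succeq C^{-1}I$. Therefore $U^\tp U/n\succeq2\nu I$ for a constant $\nu\in(0,1/2]$.

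Take $\mathcal B=\{(i,j):|\Xi_{ij}|>K\tau_N\}$. By Assumption \ref{as:tau} we can fix $K$ so that $\mathcal B$ satisfies the condition of Lemma \ref{lem:step} for all large $N$. By (\ref{eq:Ebound}) and Lemma \ref{lem:mom}(i),
\begin{equation}\label{eq:ri}
\bar E_i\le C\tau_N+r_i,\qquad\text{where }r_i\ge0\text{ and }\E r_i^2\le C\kappa^2 .
\end{equation}

\medskip\noindent\emph{Step 2: the rate.} The rows of $V^{(0)}$ have norm at most one because $V^{(0)}V^{(0)\tp}\preceq P$. By its definition, $\|V^{(0)}V^{(0)\tp}-UU^\tp\|\le2\|E\|$, and $\|E\|/n=o_p(1)$ by (\ref{eq:row}) and (\ref{eq:Ebound}). Lemma 5.4 of \citet{Tu16} states that, for matrices $U$ and $V$ of the same size,
\[
\min_O\|V-UO\|^2\le\frac{\|VV^\tp-UU^\tp\|^2}{2(\sqrt2-1)\lambda_{\min}(U^\tp U)} .
\]
Writing $d_p=d(V^{(p)})$, we obtain $d_0=o_p(1)$.

At each iteration, apply Lemma \ref{lem:step} with $UO_V$ in place of $U$. Projection onto the unit ball does not move a row further from the corresponding row of $UO_V$. Lemmas \ref{lem:align} and \ref{lem:step}(iii) thus give a constant $C_1\ge1/\nu$ such that
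\[
d_{p+1}\le C_1(\kappa+\bar E+d_p^2)\qquad\text{whenever }d_p\le\nu/2 .
\]
With $a=4C_1^2(\kappa+\bar E)$, this implies $2C_1d_{p+1}\le\max\{a,(2C_1d_p)^2\}$. On the event that $a\le1/2$ and $2C_1d_0\le1/2$, induction gives $2C_1d_p\le\max\{a,2^{-2^p}\}$ for all $p$. Since $2^{-2^{p_0}}\le1/T$, we have $d_p=O_p(\kappa+\tau_N)$ for $p\ge p_0$.

Let $O$ be the rotation $O_V$ used in the last iteration. Lemma \ref{lem:step}(iii)--(iv) and (\ref{eq:ri}) show that both quantities in the proposition are $O_p(\kappa+\tau_N)$. From now on assume $\tau_N=o(\kappa)$. It remains to show that they are $o_p(\kappa)$.

\medskip\noindent\emph{Step 3: a consequence of monotonicity.} Let $(X_m,X_m^0,Y_m)$ be a finite random array, and let $\ave$ denote the average over $m$. Suppose that $\ave (X_m^0)^2$ and $\ave Y_m^2$ are $O_p(1)$, that $\ave\min(1,|X_m-X_m^0|)=o_p(1)$, and that
\begin{equation}\label{eq:mono}
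\ave\{\psi(X_m)-\psi(X_m-Y_m)\}Y_m=o_p(1).
\end{equation}
We claim that $\ave|Y_m|=o_p(1)$.

Fix $K',t>0$. The summands in (\ref{eq:mono}) are non-negative, and they exceed a positive constant when $|X_m|\le K'+1$ and $|Y_m|\ge t$. So the fraction of indices with $|Y_m|\ge t$ is at most $K'^{-2}\ave(X_m^0)^2+o_p(1)$. As $K'$ is arbitrary, this fraction is $o_p(1)$. By the Cauchy--Schwarz inequality, $\ave|Y_m|\le t+o_p(1)$, which proves the claim.

\medskip\noindent\emph{Step 4: the average error.} Fix any $K'$. By (\ref{eq:E}) and Lemma \ref{lem:mom}(i), $E_{ij}/\kappa-\bar\xi_{ij}\to0$ in probability, uniformly over the pairs with $|\Xi_{ij}|\le K'\tau_N$. The other pairs form an arbitrarily small fraction of each row when $K'$ is large. Therefore
\begin{equation}\label{eq:close}
\max_i\E\,\frac1n\sum_j\min\big(1,|E_{ij}/\kappa-\bar\xi_{ij}|\big)\to0 .
\end{equation}

Consider either of the last two iterations, in the notation of Lemma \ref{lem:step}. By Step 2, $|D|$ and $|D^+|$ are $O_p(\kappa)$. By Lemma \ref{lem:step}(iv) and (\ref{eq:ri}), $n^{-1}\sum_i\|\bs d_i^+\|^2=O_p(\kappa^2)$. Put
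\[
X_{ij}=F_{ij}/\kappa,\qquad X_{ij}^0=\bar\xi_{ij},\qquad Y_{ij}=\Delta_{ij}/\kappa,\qquad \bs\gamma_i=\frac1n\sum_j\psi(X_{ij})\bs v_j .
\]
Since $|DD^\tp|_1\le|D|^2=o_p(\kappa)$, (\ref{eq:close}) gives $\ave\min(1,|X_{ij}-X_{ij}^0|)=o_p(1)$. Next,
\begin{equation}\label{eq:gamma}
\|\bs\gamma_i\|\le\Big\|\frac1n\sum_j\psi(\bar\xi_{ij})\bs u_j^0\Big\|+\frac2n\sum_j\min(1,|X_{ij}-\bar\xi_{ij}|)+|V-U^0O_V| .
\end{equation}
The last term is $o_p(1)$. Lemma \ref{lem:mom}(iii) and $\|\bs\gamma_i\|\le1$ then give $n^{-1}\sum_i\|\bs\gamma_i\|^2=o_p(1)$.

By Lemma \ref{lem:step}(i) and symmetry, $\ave\psi(X_{ij}-Y_{ij})Y_{ij}=0$. The left side of (\ref{eq:mono}) therefore equals $2(n\kappa)^{-1}\sum_i\bs\gamma_i^\tp\bs d_i^+$, which is $o_p(1)$ by the Cauchy--Schwarz inequality. Step 3 gives $|\Delta|_1=o_p(\kappa)$, and Lemma \ref{lem:step}(ii) gives $|D^+|=o_p(\kappa)$.

\medskip\noindent\emph{Step 5: a single row.} By Step 4 and Lemma \ref{lem:align}, both $|D|$ and $|D^+|$ are $o_p(\kappa)$ in the last iteration. Fix $i$ and put
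\[
X_j=(F_{ij}-\bs v_i^\tp\bs d_j^+)/\kappa,\qquad X_j^0=\bar\xi_{ij},\qquad Y_j=\bs d_i^{+\tp}\bs v_j/\kappa .
\]
Here $\ave|X_j-E_{ij}/\kappa|\le(2|D|+|D^+|)/\kappa=o_p(1)$, so (\ref{eq:close}) gives $\ave\min(1,|X_j-X_j^0|)=o_p(1)$. The bound (\ref{eq:gamma}), with $X_j$ in place of $X_{ij}$, shows that $\ave\psi(X_j)\bs v_j=o_p(1)$. Since $\bs d_i^+/\kappa=O_p(1)$, Lemma \ref{lem:step}(i) yields (\ref{eq:mono}). Step 3 and (\ref{eq:l1}) give $\bs d_i^+=o_p(\kappa)$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}

Let $G=M_T^{1/2}O$, $G_k=L_kG$ and $\mathcal G_c=(G_c,G_{c+3})$. Put $\mathsf M_c=\langle\bs x_\ell\bs x_\ell^\tp\rangle_c$. Then $\mathcal G_c\mathcal G_c^\tp=2\mathsf M_c$ and $\mathsf M_c=\diag(\Phi_3,1)+O_p(\kappa)$. For $i=(c,j)$ and $i'=(c+3,j)$, the infeasible counterpart of $\hat{\bs z}_{c,j}$ is
\begin{equation}\label{eq:z}
\bs z_{c,j}=\begin{pmatrix}G^\tp\tilde{\bs\lambda}_i\\ G^\tp\tilde{\bs\lambda}_{i'}\end{pmatrix}
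=\mathcal G_c^\tp\bs b_{c,j}+\begin{pmatrix}G^{-1}\bs\varsigma_i\\ G^{-1}\bs\varsigma_{i'}\end{pmatrix}.
\end{equation}
Proposition \ref{prop:fit} gives $\hat{\bs z}_{c,j}=\bs z_{c,j}+\varrho_T$. Since $G_kG^{-1}=L_k$,
\begin{equation}\label{eq:ols}
(2\mathsf M_c)^{-1}\mathcal G_c\bs z_{c,j}=\bs b_{c,j}+\mathsf M_c^{-1}\langle\bs x_\ell\epsilon_{\ell,j}\rangle_c=:\bs b_{c,j}^{ols}.
\end{equation}
We now follow the steps of Section \ref{sec:res}.

\medskip\noindent\emph{Step (i).} Put $t_j=S_{ii}+S_{i'i'}\le C+\varpi_i+\varpi_{i'}$ and $q_j=\|\hat{\bs v}_i-O^\tp\bs u_i\|+\|\hat{\bs v}_{i'}-O^\tp\bs u_{i'}\|\le4$. Both $\hat{\bs z}_{c,j}$ and $\bs z_{c,j}$ have norm at most $t_j^{1/2}$, and their difference has norm at most $t_j^{1/2}q_j$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:fit},
\[
\frac1N\sum_jt_jq_j\le\frac CN\sum_jq_j+O_p(\kappa)\Big(\frac1N\sum_jq_j\Big)^{1/2}=\varrho_T .
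\]
Combining this with (\ref{eq:z}) and Lemma \ref{lem:mom}(i)--(ii), we get
\begin{equation}\label{eq:zz}
\frac1N\sum_j\hat{\bs z}_{c,j}\hat{\bs z}_{c,j}^\tp=\mathcal G_c^\tp\frac{B_c^\tp B_c}N\mathcal G_c+\varrho_T,\qquad
\frac1N\sum_j\|\hat{\bs z}_{c,j}-\mathcal G_c^\tp\bs b_{c,j}\|^2=o_p(1).
\end{equation}
The leading matrix has rank four, has the row space of $\mathcal G_c$, and has non-zero eigenvalues bounded away from zero. Eigenspaces separated by a gap are Lipschitz under perturbation \citep{DK70}. Hence
\[
\hat{\mathcal K}_c=H_c\mathcal G_c+\varrho_T,\qquad H_c=O_c(2\mathsf M_c)^{-1/2},
\]
for some orthogonal $O_c$. Put $H_{c+3}=H_c$.

\medskip\noindent\emph{Step (ii).} Replace each $\hat K_k$ in (\ref{eq:inter}) by $H_kG_k$, and put $\bs\alpha_m=H_{k+m}^\tp\bs a_m$ for $m=0,1,2$. The criterion becomes
\[
\|G^\tp(L_k^\tp\bs\alpha_0-L_{k+1}^\tp\bs\alpha_1)\|^2+\|G^\tp(L_{k+1}^\tp\bs\alpha_1-L_{k+2}^\tp\bs\alpha_2)\|^2 .
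\]
It vanishes exactly when the three vectors $L_{k+m}^\tp\bs\alpha_m$ coincide. The matrices $L_k,L_{k+1},L_{k+2}$ select just one coordinate in common. So the null space is the line on which $\bs\alpha_0,\bs\alpha_1,\bs\alpha_2$ are a common multiple $s_k$ of the first, second and third unit vectors.

The singular values of $G$ and $H_k$ are bounded above and away from zero. The second smallest eigenvalue of this quadratic form is therefore bounded away from zero. Consequently the minimiser of (\ref{eq:inter}) is within $\varrho_T$ of a unit null vector, for which $1/C\le|s_k|\le C$.

\medskip\noindent\emph{Step (iii).} By step (ii), the first three rows of $\hat A_cH_c$ are $(\mathsf S_c,\bs0)+\varrho_T$, where $\mathsf S_c=\diag(s_c,s_{c-1},s_{c-2})$. Since $H_c^{-1}(H_c^{-1})^\tp=2\mathsf M_c$, we have $\check M_c=(\hat A_cH_c)\mathsf M_c(\hat A_cH_c)^\tp$. By construction the last row of $\check M_c$ is $(0,0,0,1)$. So the last row of $\hat A_cH_c$ has unit length and is orthogonal to the other three in the inner product defined by $\mathsf M_c$. This determines it up to sign:
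\[
\hat A_cH_c=\mathsf T_c+\varrho_T,\qquad
\mathsf T_c=\begin{pmatrix}\mathsf S_c&\bs0\\ \mp w_c^{-1/2}\bs\pi_c^\tp&\pm w_c^{-1/2}\end{pmatrix}.
\]
Here $\bs\pi_c$ and $w_c$ are the coefficient and residual variance in the sample regression of $h_\ell$ on $\bs g_\ell$ over the closes of continent $c$. They satisfy
\[
\bs\pi_c=\Phi_3^{-1}\langle\bs g_\ell h_\ell\rangle_c+O_p(T^{-1}),\qquad w_c=\langle h_\ell^2\rangle_c+O_p(T^{-1}).
\]
It follows that $\check M_c=\mathsf T_c\mathsf M_c\mathsf T_c^\tp+\varrho_T$. Using $H_c^\tp H_c=(2\mathsf M_c)^{-1}$ and (\ref{eq:ols}), we also get
\begin{equation}\label{eq:bcheck}
\check{\bs b}_{c,j}=(\mathsf T_c^\tp)^{-1}\bs b_{c,j}^{ols}+\varrho_T
=\begin{pmatrix}\mathsf S_c^{-1}(\bs\beta^{G,ols}+\bs\pi_c\beta^{ols})\\ \pm w_c^{1/2}\beta^{ols}\end{pmatrix}+\varrho_T .
\end{equation}
By (\ref{eq:zz}), $N^{-1}\sum_j\check{\bs b}_{c,j}=(\mathsf T_c^\tp)^{-1}N^{-1}\sum_j\bs b_{c,j}+o_p(1)$. Since $\bs\pi_c=o_p(1)$, Assumption \ref{as:load} shows that the sign rule selects $s_c>0$ and the upper sign in $\mathsf T_c$.

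\medskip\noindent\emph{Step (iv).} The sample regression of $g_\ell$ on $g_{\ell-1}$ over the closes of continent $c$ has slope $\phi+\varphi_c+O_p(T^{-1})$ and residual variance $1+2\chi_c+O_p(T^{-1})$. Therefore
\[
\check v_c=s_c^2(1+2\chi_c)+\varrho_T,\qquad \check\phi_c=\phi+\varphi_c+\phi(\chi_{c-1}-\chi_c)+\varrho_T .
\]
Averaging over $c$ gives the expansion of $\hat\phi$. Moreover,
\[
\frac{\hat s_c}{s_c}=1+\chi_c+\frac{\phi}{2+\phi^2}\big\{\varphi_c-\varphi_{c+1}+\phi(\chi_1+\chi_2+\chi_3-3\chi_c)\big\}+\varrho_T=1+\zeta_c+\varrho_T .
\]
Multiplying (\ref{eq:bcheck}) by $\diag(\hat s_c,\hat s_{c-1},\hat s_{c-2},1)$ gives the expansions of the loadings.

Finally, $S_{ii}(1-\|\bs u_i\|^2)=T^{-1}\sum_te_{t,i}^2-\bs\varsigma_i^\tp M_T^{-1}\bs\varsigma_i$. Proposition \ref{prop:fit} then gives the expansion of $\hat\sigma^2$. All the leading terms are $O_p(\kappa)$ by Lemma \ref{lem:mom}(i). \qed

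\subsection{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:se}}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The leading terms are averages over $t$ of mean-zero quadratic functions of $(\bs f_t,e_{t,(c,j)},e_{t,(c+3,j)})$. Part (i) follows from Lemma \ref{lem:clt} and the Cram\'er--Wold device.

Under the conditions of (ii), the following averages are mutually uncorrelated. The second line gives their variances multiplied by $2T$:
\[
\begin{array}{cccccc}
\langle\bs x_\ell\epsilon_{\ell,j}\rangle_c&\langle\bs g_\ell h_\ell\rangle_c&\frac12\langle h_\ell^2-1\rangle_c&\langle\epsilon_{\ell,j}^2\rangle_c&(\chi_1,\chi_2,\chi_3)&(\varphi_1,\varphi_2,\varphi_3)\\[3pt]
\sigma^2\diag(\Phi_3,1)&\Phi_3&\mu_h&\E\epsilon_{\ell,j}^4-\sigma^4&\mu_\eta I_3&(1-\phi^2)I_3
\end{array}
\]
The vector with entries $\varphi_c-\varphi_{c+1}$ has scaled covariance matrix $3(1-\phi^2)(I_3-J/3)$ and is uncorrelated with $\sum_c\varphi_c$. The map from $(\chi_c)$ to $(\zeta_c)$ is $J/3+\frac{2(1-\phi^2)}{2+\phi^2}(I_3-J/3)$. Thus $(\zeta_1,\zeta_2,\zeta_3)$ has scaled covariance matrix $\Gamma$. This matrix is invariant under permutations of the coordinates, and (\ref{eq:V}) follows.
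\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:se}]
The preceding section shows that $\hat{\bs b}_{c,j}=\mathsf D_c\hat{\bs z}_{c,j}$ for a matrix $\mathsf D_c=O_p(1)$ that does not depend on $j$ and satisfies $\mathsf D_c\mathcal G_c^\tp=I_4+o_p(1)$. By (\ref{eq:zz}), $\|\hat B_c-B_c\|^2/N=o_p(1)$. Hence
\[
\|\hat{\bs x}_\ell-\bs x_\ell\|\le o_p(1)\big(\|\bs x_\ell\|+N^{-1/2}\|\bs\epsilon_\ell\|\big)+O_p(1)\|N^{-1}B_c^\tp\bs\epsilon_\ell\| ,
\]
where the $o_p$ and $O_p$ factors do not depend on $\ell$. Lemma \ref{lem:mom}(ii) gives $\langle\|\hat{\bs x}_\ell-\bs x_\ell\|^4\rangle_c=o_p(1)$. The three estimated fourth moments therefore differ by $o_p(1)$ from those of the true $h_\ell$, $\eta_\ell$ and $\epsilon_{\ell,j}$. The latter are averages of uniformly integrable i.i.d.\ variables and obey the weak law of large numbers.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:eff} and Corollary \ref{cor:no}}

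\begin{proof}[Proof of Theorem \ref{thm:eff}]
Let $\bs\vartheta=(\phi,\bs\vartheta_1,\bs\vartheta_2,\vartheta_3,\bs\vartheta_4,\sigma^2)$, with components of dimensions $1,3,3,1,4,1$. At $\bs\vartheta_0$ the four middle components are zero. Define
\[
\tilde g_\ell=\exp(\vartheta_{1,c(\ell)})g_\ell,\qquad
\tilde h_\ell=\begin{cases}\exp(\vartheta_3)h_\ell+\bs\vartheta_2^\tp\tilde{\bs g}_\ell&\text{if }c(\ell)=c,\\ h_\ell&\text{otherwise,}\end{cases}
\]
and form $\tilde{\bs x}_\ell$ from these. In the given model, let $\bs k$ be column $j$ of $\Xi_c$ divided by its $j$th entry. Then $\bs\epsilon_\ell^\perp=\bs\epsilon_\ell-\bs k\epsilon_{\ell,j}$ is independent of $\epsilon_{\ell,j}$.

Keep $\bs k$, the matrices $B_1,B_2,B_3$ and the law of $\bs\epsilon_\ell^\perp$ fixed. For continent $c$ put
\[
R_{\ell,j}=(\bs b+\bs\vartheta_4)^\tp\tilde{\bs x}_\ell+\epsilon_{\ell,j},\qquad
\bs R_\ell=B_c\tilde{\bs x}_\ell+\bs k(R_{\ell,j}-\bs b^\tp\tilde{\bs x}_\ell)+\bs\epsilon_\ell^\perp ,
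\]
with $\epsilon_{\ell,j}\sim N(0,\sigma^2)$. For the other continents put $\bs R_\ell=B_{c(\ell)}\tilde{\bs x}_\ell+\bs\epsilon_\ell$.

Since $\tilde{\bs x}_\ell$ is linear in $\bs x_\ell$, this is a Gaussian white-noise model. The matrix $\Xi_c$ changes by a multiple of $\bs k\bs k^\tp$, and $\bs k$ is a bounded multiple of a row of $\Xi_c$. So Assumptions \ref{as:dep}--\ref{as:tau} hold near $\bs\vartheta_0$ with the same $\tau_N$. At $\bs\vartheta_0$ the loadings of stock $j$ have differentials
\begin{equation}\label{eq:diff}
\begin{aligned}
d\bs\beta^G&=d\bs\vartheta_{4,1:3}+\beta\,d\bs\vartheta_2+\diag(\bs\beta^G)(d\vartheta_{1,c},d\vartheta_{1,c-1},d\vartheta_{1,c-2})^\tp,\\
d\beta&=d\vartheta_{4,4}+\beta\,d\vartheta_3 .
\end{aligned}
\end{equation}

Now reveal all $\tilde{\bs x}_\ell$ to the statistician. Apart from an initial term, the part of the log-likelihood that depends on $\bs\vartheta$ is a sum over three Gaussian regressions: $\tilde g_\ell$ on $\tilde g_{\ell-1}$, $\tilde h_\ell$ on $\tilde{\bs g}_\ell$, and $R_{\ell,j}$ on $\tilde{\bs x}_\ell$. It does not involve $N$, and it is a smooth function of $\bs\vartheta$ and of sample second moments. A second-order expansion, with Lemma \ref{lem:clt} for the score, shows that this experiment is locally asymptotically normal.

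The score of the first regression at close $\ell$ is
\[
(\eta_\ell^2-1)\,d\vartheta_{1,c(\ell)}+\eta_\ell g_{\ell-1}\big\{d\phi+\phi(d\vartheta_{1,c(\ell)}-d\vartheta_{1,c(\ell)-1})\big\}.
\]
The information per day is therefore block diagonal, with blocks
\[
\frac3{1-\phi^2},\qquad 2I_3+\frac{3\phi^2}{1-\phi^2}\Big(I_3-\frac J3\Big),\qquad \Phi_3,\qquad 2,\qquad \frac{\diag(\Phi_3,1)}{\sigma^2},\qquad \frac1{2\sigma^4}.
\]
The second block is the inverse of the Gaussian $\Gamma$. By (\ref{eq:diff}), the inverse information bound for $\bs\theta$ is exactly $\mathcal V$.

The local asymptotic minimax theorem \citep[Theorem 3.11.5]{VW96} states that, in a locally asymptotically normal experiment, the local maximum risk for a differentiable parameter is at least the risk of the centred normal law with this covariance matrix. An estimator based on the returns alone is also an estimator in the enlarged experiment, so the inequality follows. If $\sqrt T\tau_N\to0$, Theorem \ref{thm:clt} applies along each sequence $\bs\vartheta_T(\bs a)$ and gives the limit $N(\bs0,\mathcal V)$. Hence RMD attains equality.
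\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:no}]
The $2T$ pairs $(\gamma_1h_\ell,\ \gamma_2\gamma_1h_\ell+\epsilon_{\ell,j})$ with $c(\ell)=c$ are i.i.d. They follow a smooth Gaussian model with information matrix $\diag(2/\gamma_1^2,\gamma_1^2/\sigma^2)$. The returns are a fixed function of these pairs and of independent variables whose law is free of $(\gamma_1,\gamma_2)$. This is so however the global factor is initialised. Thus $\tilde\beta$ is a randomised estimator in the i.i.d.\ model, and the randomisation can be absorbed by appending an independent uniform variable to each pair.

The almost-everywhere convolution theorem \citep[Theorem 8.9]{V98} states that, in such a model, if an estimator has a root-sample-size limit law at every parameter value, then at almost every value this law is the information-bound normal law convolved with another distribution. For $\beta=\gamma_1\gamma_2$ the bound is
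\[
\gamma_2^2\,\frac{\gamma_1^2}2+\gamma_1^2\,\frac{\sigma^2}{\gamma_1^2}=\frac{\beta^2}2+\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}}

Write $\tau=\tau_N$ and assume $\tau\le1/2$. Take loadings that satisfy Assumption \ref{as:load} and $\|\bs b_{c,j}\|\ge1/C$. The first model is the Gaussian white-noise model with these loadings, $\Xi=I_n$ and $\phi=\tau/4$.

Normalise spectral densities so that unit white noise has density one. The function
\[
p(\omega)=|1-\phi e^{\mathrm i\omega}|^{-2}-(1-\tau)
\]
takes values in $[\tau/2,2\tau]$. So, without changing the law of the factors, we may write
\[
g_\ell=\sqrt{1-\tau}\,g_\ell'+g_\ell'',\qquad h_\ell=\sqrt{1-\tau}\,h_\ell'+h_\ell'' .
\]
Here the four sequences are independent and Gaussian, $g'_\ell$ and $h'_\ell$ are i.i.d.\ $N(0,1)$, $h''_\ell$ is i.i.d.\ $N(0,\tau)$, and $g''_\ell$ is stationary with spectral density $p$. Then
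\[
\bs R_\ell=\sqrt{1-\tau}\,B_{c(\ell)}\bs x'_\ell+\big(B_{c(\ell)}\bs x''_\ell+\bs\epsilon_\ell\big).
\]
Read this as the second model, with loadings $\sqrt{1-\tau}B_c$, autoregressive parameter $\phi'=0$, and the bracket as idiosyncratic component. Its off-diagonal idiosyncratic covariances are at most $C\tau$ in absolute value.

For a stationary Gaussian sequence, the mixing coefficient is at most the maximal correlation between linear functions of the past and of the future \citep{KR60}. For $g''_\ell$ at lag $m\ge1$, this correlation is at most
\[
\frac2\tau\sum_{k\ge m}|\cov(g''_0,g''_k)|=\frac2\tau\sum_{k\ge m}\frac{(\tau/4)^k}{1-\phi^2}\le C4^{-m}.
\]
Mixing coefficients are subadditive over independent processes, so the second model also satisfies Assumptions \ref{as:dep}--\ref{as:tau}.

The two models generate the same returns, while
\[
\|\bs b_{c,j}-\bs b'_{c,j}\|\ge\tfrac\tau2\|\bs b_{c,j}\|,\qquad \sigma_{c,j}'^2-\sigma_{c,j}^2\ge\tfrac\tau2\|\bs b_{c,j}\|^2,\qquad \phi-\phi'=\tfrac\tau4 .
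\]
Any estimator has the same law under both models, so its error cannot be $o_p(\tau_N)$ under both. If $\sqrt T\tau_N\not\to0$, then along a subsequence the two laws of its $\sqrt T$-scaled error differ by a shift bounded away from zero. They cannot both converge to centred normal laws. \qed

\begin{thebibliography}{99}\small

\bibitem[Agarwal et~al.(2012)]{ANW12} Agarwal, A., S. Negahban, and M.~J. Wainwright (2012). Noisy matrix decomposition via convex relaxation: Optimal rates in high dimensions. \emph{Annals of Statistics} 40, 1171--1197.

\bibitem[Anderson and Amemiya(1988)]{AA88} Anderson, T.~W. and Y. Amemiya (1988). The asymptotic normal distribution of estimators in factor analysis under general conditions. \emph{Annals of Statistics} 16, 759--771.

\bibitem[Andreou et~al.(2019)]{AGGR19} Andreou, E., P. Gagliardini, E. Ghysels, and M. Rubin (2019). Inference in group factor models with an application to mixed-frequency data. \emph{Econometrica} 87, 1267--1305.

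\bibitem[Bai(2003)]{Bai03} Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.

\bibitem[Bai and Li(2012)]{BL12} Bai, J. and K. Li (2012). Statistical analysis of factor models of high dimension. \emph{Annals of Statistics} 40, 436--465.

\bibitem[Bai and Li(2016)]{BL16} Bai, J. and K. Li (2016). Maximum likelihood estimation and inference for approximate factor models of high dimension. \emph{Review of Economics and Statistics} 98, 298--309.

\bibitem[Bai and Liao(2016)]{BLiao16} Bai, J. and Y. Liao (2016). Efficient estimation of approximate factor models via penalized maximum likelihood. \emph{Journal of Econometrics} 191, 1--18.

\bibitem[Barigozzi and D'Innocenzo(2026)]{BD26} Barigozzi, M. and E. D'Innocenzo (2026). High-dimensional approximate factor models with score-driven dynamics: Estimation and inference. arXiv:2611.20030.

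\bibitem[Barigozzi and Luciani(2019)]{BaLu} Barigozzi, M. and M. Luciani (2019). Quasi maximum likelihood estimation and inference of large approximate dynamic factor models via the EM algorithm. arXiv:1910.03821, as revised.

\bibitem[Cand\`es et~al.(2011)]{CLMW11} Cand\`es, E.~J., X. Li, Y. Ma, and J. Wright (2011). Robust principal component analysis? \emph{Journal of the ACM} 58(3), Article 11.

\bibitem[Chandrasekaran et~al.(2011)]{CSPW11} Chandrasekaran, V., S. Sanghavi, P.~A. Parrilo, and A.~S. Willsky (2011). Rank-sparsity incoherence for matrix decomposition. \emph{SIAM Journal on Optimization} 21, 572--596.

\bibitem[Charisopoulos et~al.(2021)]{CCDDDD21} Charisopoulos, V., Y. Chen, D. Davis, M. D\'iaz, L. Ding, and D. Drusvyatskiy (2021). Low-rank matrix recovery with composite optimization: Good conditioning and rapid convergence. \emph{Foundations of Computational Mathematics} 21, 1505--1593.

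\bibitem[Cui and Xu(2026)]{CX26} Cui, C. and G. Xu (2026). Statistical analysis of block structured latent variable models. arXiv:2608.10328.

\bibitem[Davis and Kahan(1970)]{DK70} Davis, C. and W.~M. Kahan (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM Journal on Numerical Analysis} 7, 1--46.

\bibitem[Davydov(1968)]{Dav68} Davydov, Yu.~A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} 13, 691--696.

\bibitem[d'Orsi et~al.(2021)]{dOrsi21} d'Orsi, T., C.-H. Liu, R. Nasser, G. Novikov, D. Steurer, and S. Tiegel (2021). Consistent estimation for PCA and sparse regression with oblivious outliers. arXiv:2111.02966.

\bibitem[Fan et~al.(2013)]{FLM13} Fan, J., Y. Liao, and M. Mincheva (2013). Large covariance estimation by thresholding principal orthogonal complements. \emph{Journal of the Royal Statistical Society, Series B} 75, 603--680.

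\bibitem[Kolmogorov and Rozanov(1960)]{KR60} Kolmogorov, A.~N. and Yu.~A. Rozanov (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory of Probability and Its Applications} 5, 204--208.

\bibitem[Linton et~al.(2022)]{LTW} Linton, O.~B., H. Tang, and J. Wu (2022). A large confirmatory dynamic factor model for stock market returns in different time zones. arXiv:2202.03638. Numbering follows the revised version that studies QML-all-res.

\bibitem[Siemsen and Bollen(2007)]{SB07} Siemsen, E. and K.~A. Bollen (2007). Least absolute deviation estimation in structural equation modeling. \emph{Sociological Methods \& Research} 36, 227--265.

\bibitem[Tu et~al.(2016)]{Tu16} Tu, S., R. Boczar, M. Simchowitz, M. Soltanolkotabi, and B. Recht (2016). Low-rank solutions of linear matrix equations via Procrustes flow. \emph{Proceedings of the 33rd International Conference on Machine Learning}, 964--973.

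\bibitem[van~der Vaart(1998)]{V98} van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[van~der Vaart and Wellner(1996)]{VW96} van der Vaart, A.~W. and J.~A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem[Volkonskii and Rozanov(1959)]{VR59} Volkonskii, V.~A. and Yu.~A. Rozanov (1959). Some limit theorems for random functions. I. \emph{Theory of Probability and Its Applications} 4, 178--197.

\bibitem[Zhang et~al.(2022)]{ZCW22} Zhang, A.~R., T.~T. Cai, and Y. Wu (2022). Heteroskedastic PCA: Algorithm, optimality, and applications. \emph{Annals of Statistics} 50, 53--80.

\bibitem[Zhao and Chen(2026)]{ZC26} Zhao, D. and J. Chen (2026). Factor model estimation for high-dimensional time series with heteroskedastic noise. arXiv:2610.00766.

\end{thebibliography}

\end{document}
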